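\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand\cM{\mathcal{M}}
\newcommand\Cl{\mathrm{Cl}}
\newcommand\Cov{\mathrm{Cov}}
\newcommand\cl{\mathrm{cl}}
\newcommand\cov{\mathrm{cov}}
\newcommand\sh{\mathbf{sh}}

\begin{document}

\title[Matchings in $3$-graphs]
{On a simple solution of Erd\H{o}s'\\ matching problem for $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\L uczak and Mieczkowska determined, for large $n$, the largest
$3$-uniform hypergraphs on $n$ vertices with a given matching number.
We give a short, self-contained proof of their theorem. It works for
all $n$ and rests on one inequality between the numbers of edges and
non-edges of a shifted hypergraph.
\end{abstract}

\maketitle

\section{Introduction}

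By a {\em $3$-graph} $G=(V,E)$ we mean a finite set $V$ of vertices and
a family $E$ of $3$-element subsets of $V$, its edges. Usually
$V=[n]=\{1,\dots,n\}$. We put $e(G)=|E|$ and write $\mu(G)$ for the
maximum size of a {\em matching}, i.e.\ of a set of pairwise disjoint
edges. For $n\ge 3s+2$, let $\mu_3(n,s)$ be the maximum of $e(G)$ over
all $3$-graphs on $n$ vertices with $\mu(G)\le s$, and let $\cM_3(n,s)$
consist of those which attain it. A new edge raises $\mu(G)$ by at most
one, so requiring $\mu(G)=s$ instead would change neither definition.

There are two obvious ways to keep $\mu(G)\le s$. One can take all triples
which meet a fixed set $S$ of $s$ vertices, or all triples inside a fixed
set $T$ of $3s+2$ vertices. We denote the resulting families of
$3$-graphs by $\Cov_3(n,s)$ and $\Cl_3(n,s)$. Their members have,
respectively,
$$\cov(n,s)=\binom n3-\binom{n-s}3\quad\text{and}\quad
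\cl(s)=\binom{3s+2}3$$
edges. Erd\H{o}s~\cite{E} conjectured that one of these constructions is
always optimal, and likewise for edges of any size $k$.

For $k=3$, Frankl, R\"odl and Ruci\'nski~\cite{FRR1} confirmed this when
$n\ge 4(s+1)$. \L uczak and Mieczkowska~\cite{LM} did so for large $n$ and
all $s$, and found the extremal $3$-graphs, by combining an asymptotic
count with a stability lemma. Frankl~\cite{F2} then determined
$\mu_3(n,s)$ for all $n$ and $s$. The simplest earlier proof known to us
is the streamlined version of his argument due to Frankl, R\"odl and
Ruci\'nski~\cite{FRR2}, which gives the value of $\mu_3(n,s)$ for
$s\ge33$. Recently Chi, Sun and Wang~\cite{CSW} announced a proof for
every $k$ and large $s$, based on a much longer analysis of sums of
independent random variables. Our aim is a simpler proof of the following
result, which contains the main theorem of~\cite{LM}.

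\begin{theorem}\label{thm:main}
If $s\ge1$ and $n\ge 3s+2$, then
\begin{equation}\label{eq:value}
\mu_3(n,s)=\max\Big\{\binom n3-\binom{n-s}3\,,\binom{3s+2}3\Big\}\,.
\end{equation}
If, in addition, $(n,s)\neq(6,1)$, then
\begin{equation}\label{eq:structure}
\cM_3(n,s)\subseteq\Cov_3(n,s)\cup\Cl_3(n,s)\,.
\end{equation}
\end{theorem}

Let us say what is borrowed and what is new. The idea of examining a
shifted $3$-graph on three edges of a largest matching at a time comes
from~\cite{LM}, as does the coloring argument of Lemma~\ref{lem:back}.
From Frankl~\cite{F2} we take the induction on $s$, the kind of estimates
used in Lemma~\ref{lem:size}, the choice of the matching, and the first
observations about it (rules (a)--(c), Claim~\ref{cl1}, and the first step
of Claim~\ref{cl3}). Both \cite{F2} and \cite{FRR2} go on to reduce the
problem to two critical values of $n$, using the Erd\H{o}s--Gallai
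theorem~\cite{EG}, and to balance edges against non-edges with weights
depending on $n$ and $s$. In~\cite{FRR2} this takes eleven cases, and the
result of~\cite{FRR1} is needed to finish. We replace all of this by an
inequality in which $n$ does not appear (Lemma~\ref{lem:main}). It is the
sum of three local inequalities with constant coefficients, each proved
in a few lines. It gives \eqref{eq:value} and \eqref{eq:structure}
together, with no stability argument and no lower bound on $s$.
Everything we use is proved below.

We begin by comparing the sizes of the two constructions. Next we reduce
the problem to shifted $3$-graphs. In the last section we state the main
inequality, deduce Theorem~\ref{thm:main} from it, and prove it.

\section{Sizes of $\Cov$ and $\Cl$}

All the calculations we need follow from the identities
\begin{equation}\label{eq:sizes}
\cov(n,s)=\sum_{i=1}^s\binom{n-i}2\quad\text{and}\quad
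\cl(s)=s\binom{3s+2}2\,.
\end{equation}

\begin{lemma}\label{lem:size}
Let $s\ge1$, $n\ge3s+3$, $(n,s)\ne(6,1)$, and
$y=n-(3s+2)-\frac{s+1}2$.
\begin{enumerate}
\item[(i)] If $y\ge0$, then $\cov(n,s)>\cl(s)+s(2s+1)y$.
\item[(ii)] If $s\ge2$ and $\cov(n-1,s-1)\le\cl(s-1)$, then
$\cl(s-1)+\binom{n-1}2<\cl(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $n-1,\dots,n-s$ have mean $3s+2+y$, so by convexity
$$\cov(n,s)\ge s\binom{3s+2+y}2\ge\cl(s)+s\Big(3s+\frac32\Big)y\,.$$
For $s\ge2$ the first inequality is strict, and for $s=1$ we have
$y=n-6>0$. This gives (i).

In (ii), the assumption and \eqref{eq:sizes} yield
$\binom{n-s}2\le\binom{3s-1}2$. Hence $n<4s$, and
\[
\binom{n-1}2<8s^2<\frac{27s^2-9s+2}2=\cl(s)-\cl(s-1)\,.\qedhere
\]
\end{proof}

\section{Shifted graphs}

Let $G=([n],E)$ and $i<j$. The {\em shift} $\sh_{ij}(G)$ is formed as
follows: for every pair $p\subseteq[n]\setminus\{i,j\}$ such that
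$p\cup\{j\}\in E$ and $p\cup\{i\}\notin E$, we exchange the former triple
for the latter. We call $G$ {\em shifted} if no shift changes it, i.e.\ if
an edge remains an edge whenever one of its vertices is replaced by a
smaller vertex outside it. A shift which changes $G$ lowers
$\sum_{e\in E}\sum_{v\in e}v$, so every $3$-graph becomes shifted after
finitely many shifts. The next two statements are standard
(see~\cite{F1}).

\begin{lemma}\label{lem:shift}
If $G\in\cM_3(n,s)$, then $\sh_{ij}(G)\in\cM_3(n,s)$.
\end{lemma}

\begin{proof}
A shift preserves the number of edges, so it suffices to show that it does
not increase $\mu$. Let $M$ be a matching of $\sh_{ij}(G)$ with an edge
$e\notin E$. Then $i\in e$, $j\notin e$, and
$(e\setminus\{i\})\cup\{j\}\in E$. The other edges of $M$ avoid $i$, so
they lie in $E$. If one of them, $f$, contains $j$, then
$(f\setminus\{j\})\cup\{i\}\in E$, because $f$ was not moved. Thus
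transposing $i$ and $j$ turns $M$ into a matching of~$G$.
\end{proof}

\begin{fact}\label{fact:push}
If a shifted $3$-graph has a matching of size $s$ avoiding a set $Y$, then
it has one which covers exactly the first $3s$ vertices of
$[n]\setminus Y$.
\end{fact}

\begin{proof}
The increasing bijection from the matched vertices onto these $3s$
vertices moves no vertex up, so it maps edges to edges.
\end{proof}

To describe all extremal $3$-graphs we must also be able to undo a shift.

\begin{lemma}\label{lem:back}
Let $s\ge1$, $n\ge3s+3$, $(n,s)\ne(6,1)$, and $G\in\cM_3(n,s)$. If
$G'=\sh_{ij}(G)$ belongs to $\Cov_3(n,s)\cup\Cl_3(n,s)$, then $G$ is
isomorphic to~$G'$.
\end{lemma}

\begin{proof}
Assume that $G\ne G'$. If $G'\in\Cov_3(n,s)$ is given by the set $S$, then
necessarily $i\in S$, $j\notin S$, and we put
$W=[n]\setminus(S\cup\{j\})$. If $G'\in\Cl_3(n,s)$ is given by the set
$T$, then $i\in T$, $j\notin T$, and we put $W=T\setminus\{i\}$; here
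$s\ge2$, since $\cl(1)<\cov(n,1)$ for $n\ge7$. In both cases $|W|\ge5$.

For each pair $p\subseteq W$ exactly one of $p\cup\{i\}$ and $p\cup\{j\}$
is an edge of~$G$; color $p$ by $i$ or $j$ accordingly. On all other
triples $G$ and $G'$ agree. So, if only one color occurs, then $G$ is
isomorphic to $G'$.

Suppose that both colors occur. As $|W|\ge5$, any two intersecting pairs
of $W$ are disjoint from a third one, so some disjoint pairs have
different colors. This gives disjoint edges $p\cup\{i\}$ and $q\cup\{j\}$
of $G$. We can add $s-1$ further edges to this matching. In the first case
we join each vertex of $S\setminus\{i\}$ to two of the $n-s-5\ge2(s-1)$
unused vertices of $W$. In the second we split the $3(s-1)$ unused
vertices of $W$ into triples. Thus $\mu(G)>s$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $G=([n],E)$, $n\ge3s+3$, and $X=[3s+2]$. A triple contained in $X$ is
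{\em missing} if it is not an edge. We denote the number of missing
triples by $m$, and put
$$L=\{p\subseteq X\,\colon\,|p|=2\ \text{and}\ p\cup\{3s+3\}\in E\}\,.$$
Our main lemma says that each pair of $L$ costs, on average, at least
$(s+1)/2$ triples of $X$.

\begin{lemma}\label{lem:main}
Let $s\ge1$ and $n\ge3s+3$. If $G\in\cM_3(n,s)$ is shifted and
$\{1,3s+2,3s+3\}\notin E$, then
$$|L|\le s(2s+1)\quad\text{and}\quad m\ge\frac{s+1}2\,|L|\,.$$
\end{lemma}

We first check that this is all we need.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=3s+2$ the complete $3$-graph is the only extremal one. For
$(n,s)=(6,1)$ at most one of any two complementary triples is an edge, so
$\mu_3(6,1)=10$, as claimed. In the remaining cases it suffices to prove
\eqref{eq:structure}, and we use induction on $s$. Let $G\in\cM_3(n,s)$,
so that $e(G)\ge\max\{\cov(n,s),\cl(s)\}$. By Lemmata~\ref{lem:shift}
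and~\ref{lem:back} we may assume that $G$ is shifted.

Suppose first that $\{1,3s+2,3s+3\}\in E$, and let $G^-$ be obtained by
deleting the vertex $1$. No matching covers exactly $\{2,\dots,3s+1\}$, so
$\mu(G^-)\le s-1$ by Fact~\ref{fact:push}. This condition alone implies
$\mu(G)\le s$. Since $G$ is extremal, all triples containing $1$ are
therefore edges, and $G^-\in\cM_3(n-1,s-1)$. If $s=1$ or
$G^-\in\Cov_3(n-1,s-1)$, then $G\in\Cov_3(n,s)$. Otherwise $n-1\ge8$, and
the induction hypothesis gives $G^-\in\Cl_3(n-1,s-1)$. But then
$e(G)<\cl(s)$ by Lemma~\ref{lem:size}(ii), which is impossible.

Now let $\{1,3s+2,3s+3\}\notin E$. As $G$ is shifted, each edge not
contained in $X$ consists of a pair of $L$ and one vertex outside $X$.
Hence, by Lemma~\ref{lem:main},
$$e(G)\le\cl(s)-m+(n-3s-2)|L|\le\cl(s)+y|L|\,,$$
where $y$ is as in Lemma~\ref{lem:size}. If $y\ge0$, then
$|L|\le s(2s+1)$ and Lemma~\ref{lem:size}(i) give $e(G)<\cov(n,s)$, which
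is again impossible. So $y<0$, and $e(G)\ge\cl(s)$ forces $L=\emptyset$
and $m=0$. This means that $G\in\Cl_3(n,s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We abbreviate $\{u,v\}$ to $uv$ and $\{u,v,w\}$ to $uvw$, with no order
implied. Let $d\ge2$ be the smallest vertex of $X$ for which
$1d\notin L$; it exists by our assumption. No pair of $L$ contains $d$,
since its other vertex could be replaced by $1$. Adding the triple
$\{1,d,3s+3\}$ to the extremal graph $G$ creates a matching of size $s+1$,
so $G$ has a matching of size $s$ avoiding $1$ and $d$. By
Fact~\ref{fact:push}, the set $X\setminus\{1,d\}$ can be partitioned into
$s$ edges, which we call {\em rows}. Below, $A=\{a<b<c\}$,
$A'=\{a'<b'<c'\}$ and $A''=\{a''<b''<c''\}$ stand for arbitrary distinct
rows. We shall use three rules.
\begin{enumerate}
\item[(a)] Lowering a vertex of a pair of $L$ gives a pair of $L$. Raising
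a vertex of a missing triple within $X$ gives a missing triple. A pair of
$L$ forms an edge with every other vertex of $X$.
\item[(b)] The union of $\{1,d\}$ and some rows cannot be partitioned into
one pair of $L$ and edges of $G$.
\item[(c)] For each row $A$, the triples $1da$ and $1db$ are edges.
\end{enumerate}
Rule (a) holds because $G$ is shifted, and we often apply it without
comment. If (b) failed, then adding the vertex $3s+3$ to the pair and
taking the other rows would give a matching of size $s+1$. In (c) it
suffices to consider $1db$. If $b<d$, then $1b\in L$ by the choice of $d$,
and (a) applies. If $b>d$, then $1db$ arises from the edge $abc$ by
lowering $a$ to $1$ and $c$ to $d$.

Let $\ell(A)$ and $\ell(A,A')$ count the pairs of $L$ which meet each of
the listed rows and no other row. Let $m(A)$, $m(A,A')$ and $m(A,A',A'')$
count missing triples in the same way. We separate the parts of a
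partition by vertical bars.

\begin{claim}\label{cl1}
$\ell(A)\le3$, \ $\ell(A,A')\le4$, \ and \ $m(A)\ge\ell(A)$.
\end{claim}

\begin{proof}
Rule (b), applied to $ac\mid 1db$, gives $ac\notin L$, and so
$bc\notin L$. Applied to $1c\mid abd$, it shows that $1c$ and $ab$ are not
both in $L$. The only other candidates are $1a$ and $1b$, so
$\ell(A)\le3$. By (b), the complement in $\{1,d\}\cup A$ of each pair
counted by $\ell(A)$ is missing, so $m(A)\ge\ell(A)$.

If $ac'\in L$, then the partition $ac'\mid bca'\mid 1db'$ shows that
$ba'\notin L$. Hence all pairs counted by $\ell(A,A')$ contain $a$, and
$\ell(A,A')\le3$. The case $ca'\in L$ is symmetric. Otherwise all these
pairs avoid $c$ and $c'$, and $\ell(A,A')\le4$.
\end{proof}

\begin{claim}\label{cl2}
$2m(A,A')\ge3\ell(A,A')+\ell(A)+\ell(A')$.
\end{claim}

\begin{proof}
Suppose first that $\ell(A,A')\le1$, so that the right-hand side is at
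most $9$. If it is positive, then by symmetry we may assume that
$1a\in L$. By (b), each of the six partitions of the form $dbu\mid cvw$ or
$dcu\mid bvw$, where $uvw=A'$, contains a missing triple. Thus
$m(A,A')\ge6$.

If $\ell(A,A')\ge2$, we may assume that $ab'\in L$. The right-hand side is
at most $18$, so we need nine missing triples. By (b), each of the
following partitions of $\{1,d,b,c,a',c'\}$ contains a missing triple. In
the first three the left triple is an edge, by (c) and because $1a'\in L$.
Raising vertices gives the second column.
$$
\begin{array}{r@{\;\mid\;}l@{\qquad\quad}l}
\multicolumn{2}{l}{\text{partition}}&\text{missing triples}\\[2pt]
1da'&bcc'& bcc'\\
1db&ca'c'& ca'c',\ cb'c'\\
1ca'&dbc'& dbc',\ dcc'\\
1bc'&dca'& 1bc',\ abc'\quad\text{or}\quad dca',\ dcb'\\
1cc'&dba'& 1cc',\ acc'\quad\text{or}\quad dba',\ dbb'
\end{array}
$$
No triple occurs twice in that column, so $m(A,A')\ge9$.
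\end{proof}

\begin{claim}\label{cl3}
$2m(A,A',A'')\ge\ell(A,A')+\ell(A,A'')+\ell(A',A'')$.
\end{claim}

\begin{proof}
Suppose first that each term on the right is at most $1$. Unless they all
vanish, we may assume that $aa'\in L$. Since $1da''$ is an edge, each of
the four partitions of $\{b,c,b',c',b'',c''\}$ into two triples meeting
all three rows contains a missing triple. Thus $m(A,A',A'')\ge4$.

Otherwise we may assume that $ab'\in L$. The right-hand side is at most
$12$, so we need six missing triples. Since $1db''$ is an edge, each of
the partitions
$$ca'a''\mid bc'c'',\qquad bc'a''\mid ca'c'',\qquad ba'c''\mid cc'a''$$
contains a missing triple. If one of the left triples is missing, then by
raising its vertices within their rows we get at least $2\cdot3=6$ missing
triples, itself included. If not, then all three right triples are
missing, and so are $cb'c''$, $cc'b''$ and $cc'c''$.
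\end{proof}

Finally, let $\ell_i$ and $m_i$ be the numbers of pairs of $L$ and of
missing triples which meet exactly $i$ rows. Since $1d\notin L$,
Claim~\ref{cl1} gives
$$|L|=\ell_1+\ell_2\le3s+4\binom s2=s(2s+1)\,.$$
Summing Claims~\ref{cl1}, \ref{cl2} and \ref{cl3} over all sets of one,
two and three rows, respectively, we obtain
$$2m_1\ge2\ell_1,\qquad 2m_2\ge(s-1)\ell_1+3\ell_2,\qquad
2m_3\ge(s-2)\ell_2\,.$$
(When there are too few rows to form such a set, both sides are zero.)
These three inequalities add up to $2m\ge(s+1)|L|$.
\end{proof}

\end{document}
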